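# Normalization of quasi-log canonical pairs via the determinant trick

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujino and Liu proved that the normalization of an irreducible quasi-log canonical pair is quasi-log canonical, with the same non-qklt ideal. We give a simpler, self-contained proof. We first identify the non-qklt ideal by gluing functions. The quasi-log canonical condition on the normalization then follows from the determinant trick.

## 1. Introduction

We work over $\mathbb C$. Schemes are separated and of finite type. The definitions are recalled in Section 2.

**Theorem** (Fujino–Liu [FL, Theorem 1.1]). *Let $[X,\omega]$ be a quasi-log canonical (qlc) pair with $X$ irreducible, and let $\nu\colon Z\to X$ be the normalization. Then $[Z,\nu^*\omega]$ naturally becomes a qlc pair with the following properties.*

*(i) If $C$ is a qlc center of $[Z,\nu^*\omega]$, then $\nu(C)$ is a qlc center of $[X,\omega]$.*

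*(ii) $\operatorname{Nqklt}(Z,\nu^*\omega)=\nu^{-1}(\operatorname{Nqklt}(X,\omega))$. More precisely,*
$$\nu_*\mathcal I_{\operatorname{Nqklt}(Z,\nu^*\omega)}=\mathcal I_{\operatorname{Nqklt}(X,\omega)}.$$

The structure is natural in the following sense. If $f\colon (Y,B_Y)\to X$ defines the qlc structure on $X$, then the one on $Z$ is defined by a morphism $f'\colon (Y',B_{Y'})\to Z$, together with a crepant morphism $\pi\colon Y'\to Y$ such that $\nu f'=f\pi$. Section 5 compares this with the construction of [FL].

### Previous work

Ambro proved that $X$ is normal when $\operatorname{Nqklt}(X,\omega)$ is empty [A, Proposition 4.7]. The simplest earlier proof of the full theorem that I know is the one in [FL]. It has four steps.

1. Modify $Y$ so that its non-dominant strata form a union of components, and remove these components to obtain $Y'$. This invokes [F1, Proposition 6.3.1]; see also [F2, Proposition 4.1], whose proof uses a Kollár-type torsion-freeness theorem.
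2. Show that the Stein factorization of $Y'\to X$ is normal, using the graph of a rational map and extension across codimension two.
3. Show that $\mathcal O_Z\to f'_*\mathcal O_{Y'}(\lceil-(B_{Y'}^{<1})\rceil)$ is an isomorphism by examining each prime divisor $P\subset Z$. This uses the normality of $X$ outside $\operatorname{Nqklt}(X,\omega)$. For $P$ over that locus, it uses connectedness of the fibers of $f$ to find a component of $B_{Y'}^{=1}$ mapping onto $P$.
4. Compute the non-qklt ideal.

Step 3 is the main difficulty. The same argument with prime divisors appears in [F3]. The theorem is extended to quasi-log schemes that need not be qlc in [F4, Theorem 1.9]; we do not treat that extension.

### What is new

The new contribution is the proof, which computes the ideal first and deduces Step 3 from it.

Let $X=\operatorname{Spec}R$, let $\overline R$ be the normalization of $R$, and let $I\ne0$ be the non-qklt ideal. Put $F=H^0(Y',\mathcal O_{Y'}(\lceil-(B_{Y'}^{<1})\rceil))$. We must show that $F=\overline R$. The elements of $I$ turn out to be exactly the sections in $F$ that vanish on all non-dominant strata. Therefore
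$$I\cdot F\subset I,$$
and the determinant trick gives $F\subset\overline R$.

This removes the analysis of prime divisors and the connectedness argument, and no Stein factorization is needed. Since only the ideal has to be followed under blow-ups, Step 1 becomes an elementary lemma, which we prove in full. We use no theorem about quasi-log schemes, no vanishing or torsion-freeness theorem, and no resolution of singularities.

Three ingredients are borrowed. The blow-ups in Lemma 3 are Ambro's embedded log transformations [A, Section 2], except that we move the exceptional divisor into the boundary. Lifting to $Z$ component by component is the argument of [A, Proposition 4.7]. The inclusion $\operatorname{End}_R(I)\subset\overline R$ is familiar from the Grauert–Remmert normality criterion [GR].

## 2. Definitions and two elementary facts

Let $Y$ be a simple normal crossing (snc) divisor on a smooth variety $M$. Let $B$ be an $\mathbb R$-divisor on $M$ with coefficients at most $1$, having no component in common with $Y$, such that $Y+B$ has snc support. Put $B_Y=B|_Y$. We call $(Y,B_Y)$ a *pair*. In the terminology of [FL], it is a globally embedded snc pair with $B_Y$ a subboundary. (Components of $B$ disjoint from $Y$ play no role.)

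A *stratum* of an snc divisor is an irreducible component of an intersection of one or more of its components. A *stratum of $(Y,B_Y)$* is a stratum of $Y+B^{=1}$ contained in $Y$. Equivalently, it is a component of $Y$ or the image of a log canonical center on the normalization of $(Y,B_Y)$. Put
$$A=\lceil-(B_Y^{<1})\rceil=\lceil-(B^{<1})\rceil\big|_Y .$$
This is an effective Cartier divisor whose support contains no stratum of $(Y,B_Y)$.

Let $\omega$ be an $\mathbb R$-Cartier divisor or $\mathbb R$-line bundle on a scheme $X$. A *qlc structure* on $[X,\omega]$ is a proper morphism $f\colon(Y,B_Y)\to X$ from a pair such that $f^*\omega\sim_{\mathbb R}K_Y+B_Y$ and the natural map
$$\mathcal O_X\to f_*\mathcal O_Y(A)$$
is an isomorphism. Then $\mathcal O_X\to f_*\mathcal O_Y$ is injective, so $X$ is reduced and $f$ is surjective.

For any proper morphism $f$ from a pair to an integral scheme $X$, call a stratum $S$ *vertical* if $f(S)\ne X$. We write
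$$V=\text{the union of the vertical strata of }(Y,B_Y),$$
with its reduced structure. For a pair $(Y',B_{Y'})$ over $X$, define $A'$ and $V'$ in the same way.

If $f$ is a qlc structure and $X$ is irreducible, the *qlc centers* are the images of the vertical strata of $(Y,B_Y)$. Their union is $\operatorname{Nqklt}(X,\omega)=f(V)$, with its reduced structure. This is also the scheme structure given by adjunction in [FL], because qlc pairs are reduced.

**Lemma 1.** *If $f$ is a qlc structure and $X$ is irreducible, then the isomorphism $\mathcal O_X\to f_*\mathcal O_Y(A)$ carries $\mathcal I_{\operatorname{Nqklt}(X,\omega)}$ onto $f_*(\mathcal I_V\otimes\mathcal O_Y(A))$.*

*Proof.* The isomorphism sends $a$ to $f^*a\cdot 1_A$, where $1_A$ is the canonical section of $\mathcal O_Y(A)$. Since $1_A$ does not vanish identically on any stratum, $f^*a\cdot1_A$ vanishes on $V$ if and only if $a$ vanishes on $f(V)$. ∎

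**Lemma 2.** *A $\mathbb C$-valued function on the closed points of an open subset of an snc divisor $Y$ is regular if it is regular on each component of $Y$.*

*Proof.* Let $Y_1$ be a component and $T$ the union of the others. By induction on the number of components, the function is regular on $T$. The scheme $Y_1\cap T$ is reduced, so the regular functions on $Y_1$ and on $T$ have the same restriction to it. They glue by the exact sequence
$$0\to\mathcal O_Y\to\mathcal O_{Y_1}\oplus\mathcal O_T\to\mathcal O_{Y_1\cap T}\to0.\qquad∎$$

## 3. Moving the vertical strata into the boundary

**Lemma 3.** *Let $f\colon(Y,B_Y)\to X$ be a proper surjective morphism from a pair to an integral scheme. There are a pair $(Y',B_{Y'})$ and a proper morphism $\pi\colon Y'\to Y$, with $f\pi$ surjective, such that:*

*(a) $K_{Y'}+B_{Y'}=\pi^*(K_Y+B_Y)$ and $A'=\pi^*A$;*

*(b) $\pi$ maps every stratum of $(Y',B_{Y'})$ onto a stratum of $(Y,B_Y)$;*

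*(c) pull-back of functions gives an isomorphism $\mathcal I_V\to\pi_*\mathcal I_{V'}$;*

*(d) every stratum of $Y'$ dominates $X$.*

Condition (d) concerns the divisor $Y'$ only. The pair $(Y',B_{Y'})$ may still have vertical strata.

*Proof.* Properties (a)–(c) are preserved by composition. So it suffices, given a vertical stratum $W$ of $Y$, to achieve (a)–(c) with $Y'$ having fewer strata than $Y$.

Let $\sigma\colon M'\to M$ be the blow-up along $W$, and put
$$E=\sigma^{-1}(W),\qquad Y'=\overline{\sigma^{-1}(Y\setminus W)},\qquad B'=\sigma^*B+E,\qquad \pi=\sigma|_{Y'}.$$
If $W$ is a component of $Y$, this just moves $W$ from $Y$ to the boundary. In every case $\pi$ gives an isomorphism of pairs $Y'\setminus E\to Y\setminus W$. In particular, $f\pi$ is surjective.

Near a point of $W$, choose étale coordinates with
$$Y=\{x_1\cdots x_r=0\},\qquad W=\{x_1=\dots=x_c=0\},\qquad 1\le c\le r,$$
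such that the components of $B$ are among the $\{x_i=0\}$ with $i>r$. Up to permuting $x_1,\dots,x_c$, each chart of $\sigma$ is
$$x_1=u_1,\qquad x_i=u_1u_i\quad(2\le i\le c),\qquad x_i=u_i\quad(i>c).$$
In this chart $E=\{u_1=0\}$ and $Y'=\{u_2\cdots u_r=0\}$. Thus $(Y',B_{Y'})$ is a pair, $\sigma^*B$ is the strict transform of $B$, and no stratum of $Y'$ lies in $E$. So the strata of $Y'$ are strict transforms of strata of $Y$ other than $W$, and there are fewer of them.

(a) We have $K_{M'}=\sigma^*K_M+(c-1)E$ and $\sigma^*Y=Y'+cE$. Hence
$$K_{M'}+Y'+B'=\sigma^*(K_M+Y+B).$$
Also $\lceil-(B'^{<1})\rceil=\sigma^*\lceil-(B^{<1})\rceil$, since $\sigma^*B$ is the strict transform of $B$. Restrict both equalities to $Y'$.

(b) A stratum not contained in $E$ is the strict transform of a stratum of $(Y,B_Y)$. A stratum contained in $E$ is given in a chart by $u_i=0$ for $i$ in a set $\Lambda$ containing $1$. It maps onto the stratum given by $x_i=0$ for $i\in\Lambda\cup\{1,\dots,c\}$.

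(c) The set $Y'\cap E$ is a union of strata of $(Y',B_{Y'})$. They map into $W$, so they are vertical. Since $W\subset V$ and the two pairs agree outside $E$ and $W$, we get $V'=\pi^{-1}(V)$ as sets. So pull-back maps $\mathcal I_V$ to $\pi_*\mathcal I_{V'}$. It is injective because $\pi$ is an isomorphism over $Y\setminus V$.

For surjectivity, let $U\subset Y$ be open and let $h'$ be a regular function on $\pi^{-1}(U)$ vanishing on $V'$. Define a function on the closed points of $U$ by
$$h=h'\circ\pi^{-1}\ \text{ outside }W,\qquad h=0\ \text{ on }W.$$
Then $h\circ\pi=h'$, and $h$ vanishes on $V$.

Let $Y_i\neq W$ be a component of $Y$, with strict transform $Y_i'$. The morphism $Y_i'\to Y_i$ is proper and birational, and $Y_i$ is smooth. Hence $h'|_{Y_i'}$ is the pull-back of a regular function on $Y_i\cap U$. That function is $h|_{Y_i}$, because $Y_i'\to Y_i$ is surjective. If $W$ itself is a component, $h$ is zero on it. So $h$ is regular by Lemma 2. ∎

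## 4. Proof of the theorem

Let $f\colon(Y,B_Y)\to X$ be the given qlc structure, and put $\mathcal I=\mathcal I_{\operatorname{Nqklt}(X,\omega)}$. Since $X$ is integral and $\operatorname{Nqklt}(X,\omega)\neq X$, the ideal $\mathcal I$ is nonzero on every nonempty open subset.

Take $\pi\colon Y'\to Y$ as in Lemma 3, and put $g=f\pi$. By Lemma 1, properties (a) and (c), and the projection formula, pull-back gives an isomorphism
$$\mathcal I\ \xrightarrow{\ \sim\ }\ g_*\bigl(\mathcal I_{V'}\otimes\mathcal O_{Y'}(A')\bigr).\tag{$*$}$$

**The morphism $g$ lifts to $Z$.** Each component $Y_i'$ of $Y'$ is smooth and dominates $X$, so $g|_{Y_i'}$ lifts to $Z$. By (d), each component of $Y_i'\cap Y_j'$ also dominates $X$. As $\nu$ is birational, the two lifts agree on a dense open subset of that component, and hence on all of it.

The lifts therefore define a map $f'\colon Y'\to Z$ on closed points, with $\nu f'=g$. It is a morphism by Lemma 2, applied to coordinate functions on the affine scheme $\nu^{-1}(U)$ for each affine open $U\subset X$. It is proper, and (a) gives $f'^*\nu^*\omega\sim_{\mathbb R}K_{Y'}+B_{Y'}$.

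**The map $\mathcal O_Z\to f'_*\mathcal O_{Y'}(A')$ is an isomorphism.** This can be checked over affine open subsets of $X$. So let $X=\operatorname{Spec}R$ and $Z=\operatorname{Spec}\overline R$, and put
$$I=H^0(X,\mathcal I),\qquad F=H^0(Y',\mathcal O_{Y'}(A')).$$
Every component of $Y'$ dominates $X$. Hence $F$ is a torsion-free $R$-module, and we have inclusions $I\subset R\subset\overline R\subset F$.

Let $s\in F$. For $a\in I$, the function $g^*a$ vanishes on $V'$ by (b). So $as$ vanishes on $V'$, and $(*)$ gives
$$as\in I\qquad\text{for all }a\in I.$$
Fix a nonzero $a_0\in I$, and put $b=a_0s\in I$ and $h=b/a_0\in\operatorname{Frac}R$. For $a\in I$ we have $ab=a_0\cdot(as)$ in $R$, so $ha=as\in I$. Thus $hI\subset I$.

Since $I$ is a nonzero finitely generated ideal of a domain, the determinant trick shows that $h$ is integral over $R$. (Directly: $R[h]$ lies in the finite $R$-module $a_0^{-1}I$.) So $h\in\overline R$. Now $a_0(s-h)=0$ in $F$, which gives $s=h$. Therefore $F=\overline R$.

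This proves that $f'\colon(Y',B_{Y'})\to Z$ is a qlc structure on $[Z,\nu^*\omega]$.

**Properties (i) and (ii).** Since $\nu$ is finite and surjective, a stratum of $(Y',B_{Y'})$ is vertical over $Z$ if and only if it is vertical over $X$.

A qlc center of $Z$ has the form $C=f'(S')$ with $S'$ vertical. By (b), $\pi(S')$ is a vertical stratum of $(Y,B_Y)$. So $\nu(C)=f(\pi(S'))$ is a qlc center of $X$. This is (i).

Lemma 1 applied to $f'$, followed by $(*)$, gives
$$\nu_*\mathcal I_{\operatorname{Nqklt}(Z,\nu^*\omega)}=g_*\bigl(\mathcal I_{V'}\otimes\mathcal O_{Y'}(A')\bigr)=\mathcal I$$
inside $\nu_*\mathcal O_Z$. As $\nu$ is affine, it follows that $\mathcal I_{\operatorname{Nqklt}(Z,\nu^*\omega)}=\mathcal I\cdot\mathcal O_Z$. Hence $\operatorname{Nqklt}(Z,\nu^*\omega)=\nu^{-1}(\operatorname{Nqklt}(X,\omega))$ as schemes. This is (ii). ∎

## 5. Remarks

These remarks are not needed for the proof.

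**Comparison with [FL].** Suppose that $V$ is a union $Y''$ of components of $Y$, as arranged in the first step of [FL]. Taking these components in turn as $W$ in Lemma 3 gives $Y'=Y-Y''$ and $B_{Y'}=(B+Y'')|_{Y'}$. This is exactly the structure of Fujino and Liu. Property (c) is then the familiar identity $\mathcal I_{Y''}=\mathcal O_{Y'}(-Y''|_{Y'})$. So a reader who grants their first step can skip Section 3: Section 4 replaces the rest of their proof.

**Independence of choices.** The components of $Y'$ are the strict transforms $Y_i'$ of the dominant components $Y_i$ of $Y$. Each $Y_i'\to Y_i$ is birational and crepant for the subboundaries given by adjunction. So the log canonical centers on $Y_i$ are exactly the images of those on $Y_i'$.

Let $f_i\colon Y_i\to Z$ be the lift of $f|_{Y_i}$. The qlc centers of $Z$ are then the sets $f_i(S)$, where $Y_i$ is dominant and $S\subset Y_i$ is a vertical stratum of $(Y,B_Y)$. They do not depend on the choices made in Lemma 3.

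**A formula for the normalization.** The proof shows that $\overline R=\{h\in\operatorname{Frac}R: hI\subset I\}$, that is,
$$\nu_*\mathcal O_Z=\mathcal End_{\mathcal O_X}\bigl(\mathcal I_{\operatorname{Nqklt}(X,\omega)}\bigr).$$
In particular, $X$ is normal outside $\operatorname{Nqklt}(X,\omega)$. This fact is an input in [FL], and here it is a consequence.

**Coefficients and ground field.** If $[X,\omega]$ has a $\mathbb Q$-structure, then so does $[Z,\nu^*\omega]$, by the construction of $B'$ and property (a). With the definitions of Section 2, the proof works unchanged over any algebraically closed field.

## References

[A] F. Ambro, *Quasi-log varieties*, Proc. Steklov Inst. Math. 240 (2003), 214–233; arXiv:math/0112282.

[F1] O. Fujino, *Foundations of the minimal model program*, MSJ Memoirs 35, Mathematical Society of Japan, 2017.

[F2] O. Fujino, *Pull-back of quasi-log structures*, arXiv:1401.1854.

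[F3] O. Fujino, *Fundamental properties of basic slc-trivial fibrations*, arXiv:1804.11134.

[F4] O. Fujino, *Cone theorem and Mori hyperbolicity*, arXiv:2102.11986.

[FL] O. Fujino and H. Liu, *On normalization of quasi-log canonical pairs*, arXiv:1711.10060.

[GR] H. Grauert and R. Remmert, *Analytische Stellenalgebren*, Springer, 1971, Anhang, §3.3.
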